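# The price of a sample: minimax-optimal truthful surveys without a prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analyst with budget $B$ buys records from $n$ strategic individuals whose private costs are arbitrarily correlated with their records. We determine the best possible accuracy over all truthful mechanisms and all estimators. If costs have a finite mean, the analyst's resources are asymptotically worth an explicit number of free i.i.d. samples. This number is exact, and it is the same for every uniform Donsker class of statistics. One online, dominant-strategy truthful mechanism attains it without knowing the cost distribution and without ever exceeding the budget. For arbitrary cost distributions and all $n$ and $B$, we determine, up to universal constants, the minimax error of estimating a proportion and of agnostically learning a VC class. These results answer the three open questions of Roth and Schoenebeck.

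## 1. Introduction

Roth and Schoenebeck [RS] asked how accurately one can survey people who must be paid, when their costs are private and correlated with their answers. They assumed a known cost distribution, fixed the Horvitz–Thompson estimator, and found a lottery of offers minimizing its worst-case variance up to an additive $1/n$. They left three questions.

1. What is optimal when arbitrary, possibly biased, estimators are allowed?
2. Does it help to know that the expected answer is monotone in the cost?
3. Can a mechanism that does not know the cost distribution compete with one that does?

**Best previous results.**

- Chen, Immorlica, Lucier, Syrgkanis and Ziani [CILSZ] found the exact optimum for linear unbiased estimators and a known regular cost distribution. They also treated regression.
- Chen and Zheng [CZ] removed the prior at the loss of a constant factor, for bounded costs and a budget met in expectation. They allow a fixed population arriving in random order. Their benchmarks are the best Horvitz–Thompson mechanism and the best member of a particular family of confidence intervals, which may be biased.
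- Abernethy, Chen, Ho and Waggoner [ACHW] obtained error $O(B^{-1/2})$ for convex learning with costs in $[0,1]$ and data-dependent prices. Their upper and lower regret bounds differ quadratically in their cost parameter.
- Without incentives, Harding, Singh and Kandasamy [HSK] found the effective sample size of finitely many sources with public prices. Aronow and Lopatto [AL] found minimax unbiased sampling strategies.

To my knowledge, the optimum over all truthful mechanisms and all estimators was not known as a function of the cost distribution, even up to constants. We determine it, both for a single proportion and for whole classes of statistics.

## 2. Model and results

### Model

There are $n$ agents with i.i.d. pairs $(c_i,x_i)\sim D$. Here $c_i\ge0$ is a cost and $x_i$ is a record in a standard Borel space. The marginals of $D$ are $F$ for costs and $P$ for records. As in [RS], agents can misreport costs but cannot falsify records.

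A mechanism collects bids and then buys records one at a time. Each decision may depend on all bids, on random coins, and on the records already bought. A record is seen only if it is bought. The mechanism then makes payments and outputs an arbitrary estimate.

Suppose the other agents bid truthfully. Let $A_i(b)$ be the probability that agent $i$'s record is bought when she bids $b$. Let $\Pi_i(b,x)$ be her expected payment if her record is $x$. The mechanism is **admissible** if, for every $D$ with cost marginal $F$, its expected total payment is at most $B>0$ and
$$\Pi_i(c,x)-cA_i(c)\ \ge\ \max\{0,\ \Pi_i(b,x)-cA_i(b)\}\qquad\text{for all }i,b,c,x. \tag{1}$$
Our lower bounds hold for all admissible mechanisms, including those designed for $F$.

Our own mechanisms are **robust**, a much stronger requirement. They do not know $F$, they process agents online, they are dominant-strategy truthful and individually rational for every outcome of their coins, and they never spend more than $B$.

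Let $\mathcal A$ be a countable class of measurable $[0,1]$-valued functions of the record. Write $Pf=\int f\,dP$ and $\|\hat P-P\|=\sup_{f\in\mathcal A}|\hat Pf-Pf|$. The **risk** of a mechanism is $\sup_D\mathbb E\|\hat P-P\|^2$, taken over all $D$ with cost marginal $F$. Let $R^*(\mathcal A)$ be the infimum of the risk over admissible mechanisms.

### The statistical parameter

For a finitely supported law $Q$, let $Z_Qf=\sum_x\sqrt{Q(x)}\,\zeta_xf(x)$, where the $\zeta_x$ are independent standard Gaussians. With suprema over such $Q$, set
$$K(\mathcal A)=\sup_Q\mathbb E\sup_{f\in\mathcal A}|Z_Q(f-Qf)|^2,\qquad \rho(u)=\sup_Q\mathbb E\sup_{\substack{f,f'\in\mathcal A\\ Q(f-f')^2\le u^2}}|Z_Q(f-f')|^2 .$$
Call $\mathcal A$ **uniform Donsker** if $K(\mathcal A)<\infty$ and $\rho(u)\to0$ as $u\to0$. This is the characterization of Giné and Zinn [GZ], which we take as the definition.

It covers proportions ($K=1/4$), distribution functions, histograms in total variation, bounded mean vectors in any finite-dimensional norm, and all VC classes. A class of VC dimension $d\ge1$ has $K=O(d)$, by the bounds of Dudley and Haussler [VW, §§2.2, 2.6].

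### The economic parameter

Let $p(q)=\inf\{t\ge0:F(t)\ge q\}$ and $C(q)=q\,p(q)$ for $q\in[0,1]$, allowing $C(1)=\infty$. Thus $C(q)$ is the expected cost of an offer accepted by the cheapest fraction $q$ of the population.

Let $\varphi$ be the right derivative of the greatest convex minorant of $C$. This is Myerson's ironed virtual cost [M]. It is finite, nonnegative and nondecreasing on $[0,1)$. For $\delta\in(0,1]$ and $d\ge1$, define
$$V(\delta)=\inf\Big\{\int_0^{1-\delta}\frac{dq}{\lambda(q)}\ :\ 0<\lambda\le n,\ \int_0^{1-\delta}\lambda\varphi\le B\Big\},\qquad \Gamma(\delta)=\int_0^{1-\delta}\sqrt\varphi ,$$
$$\varepsilon_d=\inf\{\delta\in(0,1]:\ d\,V(\delta)\le\delta^2\},\qquad \varepsilon=\varepsilon_1 .$$
So $V(\delta)$ is the variance of Neyman allocation at virtual costs, after abandoning the most expensive fraction $\delta$ of the population. At $\delta=\varepsilon$, this variance balances the squared bias.

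### Results

Section 5 constructs explicit robust mechanisms $\mathsf M_d$. Their purchases depend on the problem only through $n$, $B$ and $d$.

**Theorem 1 (exact exchange rate).** Fix $F$ with
$$1-F(t)=O(1/t), \tag{T}$$
for example any $F$ with finite mean. For every uniform Donsker class $\mathcal A$, as $n,B\to\infty$ at any relative rate,
$$R^*(\mathcal A)=(K(\mathcal A)+o(1))\,\varepsilon^2 .$$
The single mechanism $\mathsf M_1$ attains this for every such class.

When all costs are zero, this is the classical minimax risk $(K+o(1))/n$ of i.i.d. sampling. Hence **$n$ strategic agents and a budget $B$ are worth $(1+o(1))\,\varepsilon^{-2}$ free samples, whatever the class**. If $n/B\to\infty$ and $0<\Gamma(0)<\infty$, one sample costs $\big(\int_0^1\sqrt\varphi\big)^2$. For costs uniform on $[0,1]$, this price is $8/9$.

**Theorem 2 (every distribution and every budget).** The following hold for all $F,n,B$, with universal constants.

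- **(a)** The minimax mean squared error for the mean of a binary record is $\Theta(\varepsilon^2)$.
- **(b)** If $\mathcal A$ is a class of indicators of VC dimension $d\ge2$, then $R^*(\mathcal A)=\Theta(\varepsilon_d^2)$.
- **(c)** If records are labelled examples, the minimax expected excess error of agnostically learning a countable class of VC dimension $d\ge1$ is $\Theta(\varepsilon_d)$.

The upper bounds are attained by $\mathsf M_1$ in (a) and by $\mathsf M_d$ in (b) and (c).

**Theorem 3 (monotonicity does not help).** Suppose records are binary and $\Pr(x=1\mid c)$ is promised to be nondecreasing in $c$. The minimax mean squared error is still at least $\varepsilon^2/1536$. Under (T) it is still $(1/4+o(1))\varepsilon^2$.

Thus all three questions of [RS] are answered up to constants for every cost distribution, and with the exact leading constant under (T). Section 7 gives explicit rates. It also shows that (T) is sharp among Pareto laws: for heavier tails, no class-independent exchange rate exists. We do not determine the exact constants in that regime.

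**Method.** The main step is Lemma 6. It produces one cost–record correlation about which no admissible mechanism can afford more than about one unit of information. We combine it with classical minimax arguments due to van Trees, Assouad, Hájek and Le Cam; Armstrong [A] uses arguments of this kind for adaptive experiments. The mechanism learns prices from a small pilot group, as in random-sampling auctions. It then runs a truncated Roth–Schoenebeck lottery with a regression-adjusted estimator.

## 3. Properties of the benchmark

We always have $C(q)\ge\int_0^q\varphi$. Call $q$ a **contact point** if equality holds. We use the standard ironing fact:

> **(I)** Every $q\in(0,1)$ lies between contact points $q^-\le q\le q^+$ such that $\varphi$ is constant on $(q^-,q^+)$.

To see this, take a supporting line of the convex minorant at $q$. Since $C$ is lower semicontinuous, the line meets $C$ both on $[0,q]$ and on $[q,1]$. Otherwise, adding a small hinge function to the line would give a convex minorant that is larger at $q$.

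Since $V$ is nonincreasing and $V(\delta)\ge(1-\delta)/n$,
$$dV(\delta)\ge\varepsilon_d^2\ \text{ for }\delta<\varepsilon_d,\qquad dV(\delta)\le\varepsilon_d^2\ \text{ for }\delta>\varepsilon_d,\qquad \varepsilon_d\ge\frac1{2\sqrt n}. \tag{2}$$
Cauchy–Schwarz and the choice $1/\lambda=1/n+\Gamma(\delta)\sqrt\varphi/B$ give
$$\max\Big\{\frac{1-\delta}n,\frac{\Gamma(\delta)^2}B\Big\}\le V(\delta)\le\frac1n+\frac{\Gamma(\delta)^2}B. \tag{3}$$
In particular, for fixed $F$ we have $\varepsilon\to0$ as $n,B\to\infty$.

**Lemma 4.** For each $\delta\in(0,1)$ there is $\theta\ge0$ such that $g=\max\{1/n,\sqrt{\theta\varphi}\}$ satisfies
$$\int_0^{1-\delta}g=V(\delta),\qquad\int_0^{1-\delta}\varphi/g\le B .$$
Moreover, if $0\le\lambda\le n$ and $\int_0^1\lambda\varphi\le B$, then $\int_0^1\lambda g^2\le V(\delta)/(1-\delta)$.

*Proof.* If $n\int_0^{1-\delta}\varphi\le B$, take $\theta=0$. Otherwise choose $\theta$ by continuity so that $\int_0^{1-\delta}\varphi/g=B$. For $0\le\lambda\le n$,
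$$\lambda g^2\le\theta\lambda\varphi+n(n^{-2}-\theta\varphi)_+, \tag{4}$$
with equality for $\lambda=1/g$. Therefore
$$\int_0^{1-\delta}g=\theta B+n\int_0^{1-\delta}(n^{-2}-\theta\varphi)_+ .$$
So every $\lambda$ feasible for $V(\delta)$ has $\int_0^{1-\delta}\lambda g^2\le\int_0^{1-\delta}g$. By Cauchy–Schwarz, $\int_0^{1-\delta}1/\lambda\ge\int_0^{1-\delta}g$, and hence $1/g$ is optimal.

For the last claim, integrate (4) over $[0,1]$. This gives $\int_0^1\lambda g^2\le V(\delta)+\delta/n\le V(\delta)/(1-\delta)$. ∎

**Lemma 5.** Under (T), for each fixed $a>0$ we have $V(a\varepsilon)/\varepsilon^2\to1$ as $n,B\to\infty$.

*Proof.* Fix $a<1$, and put $\delta_1=a\varepsilon$ and $\delta_2=\varepsilon/a$. By (2), it suffices to prove $V(\delta_1)\le(1+o(1))V(\delta_2)$.

Let $\Delta=\Gamma(\delta_1)-\Gamma(\delta_2)$. By Cauchy–Schwarz and (T), $\Delta^2\le\delta_2\,p(1-\delta_1)=O(1)$. If $\Gamma(0)=\infty$, it follows that $\Delta=o(\Gamma(\delta_2))$. If $0<\Gamma(0)<\infty$, the same holds because $\Delta\to0$. If $\Gamma(0)=0$, then $\Delta=0$. In every case, (3) gives $\Delta^2/B=o(V(\delta_2))$.

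Fix $s\in(0,1)$. Use $1-s$ times the optimal $\lambda$ on $[0,1-\delta_2]$. On $(1-\delta_2,1-\delta_1]$, use $1/\lambda=1/n+\Delta\sqrt\varphi/(sB)$. The total cost is at most $B$, so
$$V(\delta_1)\le\frac{V(\delta_2)}{1-s}+\frac{\delta_2}n+\frac{\Delta^2}{sB}=\Big(\frac1{1-s}+o(1)\Big)V(\delta_2).$$
Let $s\to0$. ∎

## 4. Lower bounds

### 4.1 A correlation that no mechanism can afford to see

**Lemma 6.** For all $\delta\in(0,1)$ and $b>0$ there is a nondecreasing function $G:[0,\infty)\to[0,b]$ with
$$\mu:=\mathbb E\,G(c)\ge\min\{\sqrt{V(\delta)},\,b\delta\}$$
such that every admissible mechanism satisfies, for every $D$ with cost marginal $F$,
$$\mathbb E\sum_{i\text{ bought}}G(c_i)^2\le\frac1{1-\delta}.$$

*Proof.* We first bound payments, following Myerson. By (1), the utility $\Pi_i(c,x)-cA_i(c)$ is nonnegative and convex in $c$, with subgradient $-A_i(c)$. Hence $A_i$ is nonincreasing and
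$$\Pi_i(c,x)\ge cA_i(c)+\int_c^\infty A_i=\int_0^1\pi_t\,\mathbf 1\{A_i(c)>t\}\,dt,$$
where $\pi_t$ is the right endpoint of the interval $\{A_i>t\}$. Put $q_t=\Pr(A_i(c)>t)$. Then $\pi_t\ge p(q_t)$, so agent $i$'s expected payment is at least
$$\int_0^1C(q_t)\,dt\ge\int_0^1\!\!\int_0^{q_t}\varphi(q)\,dq\,dt=\int_0^1A_i(p(q))\varphi(q)\,dq .$$
Thus $\lambda(q)=\sum_iA_i(p(q))$ satisfies $0\le\lambda\le n$ and $\int_0^1\lambda\varphi\le B$.

Take $g$ from Lemma 4 and let $\gamma=\min\{g/\sqrt{V(\delta)},\,b\}$. If the cap $b$ is inactive at $1-\delta$, then $\int_0^{1-\delta}\gamma=\sqrt{V(\delta)}$. Otherwise $\gamma=b$ on $[1-\delta,1)$, and $\int_0^1\gamma\ge b\delta$.

For $U$ uniform on $(0,1)$, define $G(c)=\mathbb E[\gamma(U)\mid p(U)=c]$. Since $p$ and $\gamma$ are nondecreasing, $G$ has a nondecreasing version with values in $[0,b]$. Its mean is $\int_0^1\gamma$. Since $\lambda$ is a function of $p(q)$, Jensen's inequality and Lemma 4 give
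$$\mathbb E\sum_{i\text{ bought}}G(c_i)^2=\int_0^1\lambda(q)G(p(q))^2dq\le\int_0^1\lambda\gamma^2\le\frac1{1-\delta}.\qquad∎$$

The **transcript** consists of the bids, the coins and the purchased records. Given the transcript so far, a newly purchased record $x_i$ has law $D(\cdot\mid c_i)$. So, among laws with the same cost marginal, the likelihood of a transcript is proportional to $\prod_{i\text{ bought}}D(x_i\mid c_i)$. By their chain rules, Fisher information and Kullback–Leibler divergence are expected sums over the purchased records, however adaptive the mechanism is.

### 4.2 The lower bounds in Theorems 2(a) and 3

Take $b<1$, and let
$$\Pr(x=1\mid c)=\tfrac12(1+sG(c)),\qquad 0\le s\le b^{-1/2}.$$
All these laws are monotone, and the mean of $x$ is $(1+s\mu)/2$. The likelihood is a positive polynomial in $s$. Its Fisher information is
$$I(s)=\mathbb E_s\sum_{i\text{ bought}}\frac{G(c_i)^2}{1-s^2G(c_i)^2}\le\frac1{(1-\delta)(1-b)} .$$
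The van Trees inequality [GL], with a squared-sine prior on an interval of length $l$, says that every estimator of $s$ has worst-case mean squared error at least $1/(\sup_sI(s)+4\pi^2/l^2)$. The risk for the mean is therefore at least
$$\frac14\cdot\frac{\min\{V(\delta),\,b^2\delta^2\}}{\frac1{(1-\delta)(1-b)}+4\pi^2b}. \tag{5}$$
With $\delta=\varepsilon/2$ and $b=1/2$, this is at least $\varepsilon^2/1536$ by (2).

Under (T), Lemma 5 lets us choose $b\to0$ so slowly that
$$\delta:=\varepsilon/b\to0\quad\text{and}\quad V(\delta)/\varepsilon^2\to1. \tag{6}$$
Then (5) equals $(1/4-o(1))\varepsilon^2$. ∎

### 4.3 The lower bounds in Theorem 2(b) and (c)

Take $\delta=\varepsilon_d/2$ and $b=2/\sqrt d$, and put $G'=\sqrt d\,G/4$. Then
$$G'\le\tfrac12,\qquad\mathbb EG'(c)\ge\varepsilon_d/4,\qquad\mathbb E\sum_{i\text{ bought}}G'(c_i)^2\le d/8 .$$
Let the example be uniform on $d$ shattered points, independently of $c$. For $\sigma\in\{\pm1\}^d$, give point $j$ a $\pm1$ label with conditional mean $\sigma_jG'(c)$.

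If $\sigma$ and $\sigma'$ differ in one coordinate, the divergence between their transcript laws is
$$\frac1d\,\mathbb E\sum_{i\text{ bought}}G'(c_i)\log\frac{1+G'(c_i)}{1-G'(c_i)}\le\frac4d\cdot\frac d8=\frac12 .$$
By Pinsker's inequality, their total variation distance is at most $1/2$. So, for uniformly random $\sigma$, any learner gets each sign $\sigma_j$ wrong with probability at least $1/4$. Each wrong sign adds $\mathbb EG'(c)/d$ to the excess error. The expected excess error is thus at least $\varepsilon_d/16$, proving the bound in (c).

For (b), put $d'=\lfloor d/2\rfloor$ and identify $2d'$ shattered points with $\{1,\dots,d'\}\times\{\pm1\}$. The error set of every classifier on $\{1,\dots,d'\}$ is the trace of a member of $\mathcal A$. Minimizing the estimated error gives excess error at most $2\|\hat P-P\|$. Hence $\mathbb E\|\hat P-P\|\ge\varepsilon_{d'}/32$ for some $D$. Finally, $d'\ge d/3$ and (2) give $\varepsilon_{d'}\ge\varepsilon_d/\sqrt3$. ∎

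### 4.4 The lower bound in Theorem 1

Choose $b$ and $\delta$ as in (6), so that $\mu\ge(1-o(1))\varepsilon$. Fix a finitely supported law $Q$ and a number $L>0$. Constants in this subsection may depend on both.

**The hard family.** Let $e=(e_1,\dots,e_k)$ be an orthonormal basis of the mean-zero functions in $L^2(Q)$. Define probability laws
$$Q_z(x)=Q(x)\exp(\langle z,e(x)\rangle-\psi(z)),\qquad z\in\mathbb R^k,$$
where $\psi$ is the normalizer. By Jensen's inequality, $\psi\ge0$. Since $e$ is bounded, Taylor's theorem gives, uniformly over all $z$ and all $f\in\mathcal A$,
$$\psi(z)=\tfrac12|z|^2+O(|z|^3),\qquad|\nabla\psi(z)|=O(|z|),\qquad Q_zf=Qf+\langle z,Q(ef)\rangle+O(|z|^2).$$
Put $\|z\|_*=\sup_f|\langle z,Q(ef)\rangle|$. For a standard Gaussian vector $\zeta$, comparing covariances shows that
$$\mathbb E\|\zeta\|_*^2=\mathbb E\sup_f|Z_Q(f-Qf)|^2 .$$

Draw $h\sim N(0,LI)$. Given $h$ and the cost $c$, let the record have law $Q_{G(c)h}$. Since $\mathbb EG^2\le b\mu$, the record marginal $P^h$ satisfies
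$$P^hf=Qf+\mu\langle h,Q(ef)\rangle+O(b\mu|h|^2).$$
For any estimator $\hat P$, define
$$\Lambda(h)=\sup_f\big|(\hat Pf-Qf)/\mu-\langle h,Q(ef)\rangle\big| .$$
By the triangle inequality in $L^2$,
$$(\mathbb E\|\hat P-P^h\|^2)^{1/2}\ge\mu\big((\mathbb E\Lambda(h)^2)^{1/2}-O(b)\big). \tag{7}$$

**The posterior is nearly Gaussian.** With sums over purchased records, put
$$G_i=G(c_i),\qquad S=\sum G_ie(x_i),\qquad\tau=\sum G_i^2,\qquad\sigma^2=\frac1{\tau+1/L}.$$
Lemma 6 gives $\mathbb E\tau\le1+o(1)$. Given $h$, the vector $S-\sum G_i\nabla\psi(G_ih)$ is a sum of martingale differences, with second moment $O(\mathbb E[\tau\mid h])$. Also $|\sum G_i\nabla\psi(G_ih)|=O(\tau|h|)$. Hence $(S,\tau)$ is bounded in probability, uniformly over admissible mechanisms.

The posterior density of $h$ is proportional to
$$\exp\Big(\langle h,S\rangle-\sum\psi(G_ih)-\frac{|h|^2}{2L}\Big).$$
Suppose $|S|,\tau\le M$. Then the exponent differs from $\langle h,S\rangle-|h|^2/(2\sigma^2)$ by $O(bM|h|^3)$. Both exponentials are at most $\exp(M|h|-|h|^2/(2L))$, and the integral of the Gaussian one is bounded away from zero.

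By dominated convergence, the total variation distance $\Delta$ between the posterior and $N(\sigma^2S,\sigma^2I)$ tends to zero uniformly on this event. Since $M$ is arbitrary, $\mathbb E\Delta\to0$.

**The posterior risk.** Fix a transcript and $t\ge0$. The set $E=\{h:\Lambda(h)\le t\}$ satisfies $(E-E)/2\subseteq\{z:\|z\|_*\le t\}$. The measure $\nu=N(0,\sigma^2I)$ is symmetric and log-concave, so for every vector $y$,
$$\nu(E-y)=\sqrt{\nu(E-y)\,\nu(y-E)}\le\nu\big((E-E)/2\big)\le\Pr(\sigma\|\zeta\|_*\le t).$$
Thus, under the approximating Gaussian, $\Lambda$ stochastically dominates $\sigma\|\zeta\|_*$. Truncating $\Lambda^2$ at $\sigma^2M\le LM$ gives, for every $M$,
$$\mathbb E\Lambda(h)^2\ge\mathbb E\sigma^2\cdot\mathbb E\min\{\|\zeta\|_*^2,M\}-LM\,\mathbb E\Delta .$$
By Jensen's inequality, $\mathbb E\sigma^2\ge1/(1+1/L)-o(1)$. Substitute into (7) and take the limit in $n,B$. Then let $M\to\infty$, let $L\to\infty$, and take the supremum over $Q$. This gives $\liminf R^*(\mathcal A)/\varepsilon^2\ge K(\mathcal A)$. ∎

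## 5. The mechanism $\mathsf M_d$

Put $J=\lceil n^{2/3}\rceil$, $k=\lceil n^{1/6}\rceil$ and $N=n-(Jk-1)$. For the finitely many $n$ with $N<n/2$, buy nothing.

Give each agent an independent tag $\xi_i$, uniform on $[0,1]$. Her **key** is the pair (bid, tag). Keys are ordered lexicographically.

**1. Pilot.** Take bids from the first $Jk-1$ agents and buy nothing from them. For $1\le j<J$, let threshold $j$ be the $(jk)$-th smallest of their keys, and let $p_j$ be its bid. The thresholds divide keys into bins $1,\dots,J$, in increasing order.

**2. Design.** Choose $\ell\in\{0,\dots,J-1\}$ and $N\ge\lambda_1\ge\dots\ge\lambda_\ell>\lambda_{\ell+1}=0$ to minimize
$$r=\Big(1-\frac\ell J\Big)^2+\frac dJ\sum_{j\le\ell}\frac1{\lambda_j}\qquad\text{subject to}\qquad\sum_{j\le\ell}(\lambda_j-\lambda_{j+1})\frac jJ\,p_j\le B. \tag{8}$$
For each $\ell$ this is a convex program. If $\ell=0$, buy nothing.

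**3. Offers.** Renumber the remaining agents $1,\dots,N$. Process them in order, as long as the unspent budget is at least $p_\ell$. For each agent, draw $j\le\ell$ with probability $(\lambda_j-\lambda_{j+1})/N$, and make no offer with the remaining probability. If her bin is at most $j$, buy her record at price $p_j$.

**4. Estimate.** Let $T$ be the number of agents processed. Set $W_i=N/\lambda_j$ if agent $i$ is in bin $j$ and her record was bought, and $W_i=0$ if it was not bought. Put
$$\tilde Pf=\frac{\sum_{i\le T}W_i^2f(x_i)}{\sum_{i\le T}W_i^2},\qquad\hat Pf=\tilde Pf+\frac1T\sum_{i\le T}W_i\big(f(x_i)-\tilde Pf\big).$$
Output $\hat Pf$ clipped to $[0,1]$, or $1/2$ if nothing was bought. Centering with the *squared* weights is what gives the exact constant for every class at once.

Fix the coins and the other agents' bids. Each agent then faces either no offer or a price that does not depend on her bid. She sells if she bids below that price, and does not sell if she bids above it. No offer exceeds the unspent budget. So $\mathsf M_d$ is robust.

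Pilot agents are indifferent among bids. If strict incentives are wanted, then with probability $n^{-2}$ replace the mechanism by a single offer, uniform on $[0,B]$, to a random agent. Truthful bidding becomes strictly optimal for every cost below $B$, and the risk grows by at most $n^{-2}=o(\varepsilon^2)$.

## 6. Upper bounds

All errors are at most $1$. If the ratio of the risk to $\varepsilon_d^2$ were unbounded, it would therefore diverge along a sequence of instances with $\varepsilon_d\to0$.

So for both Theorems 1 and 2, it suffices to consider an arbitrary sequence of instances, including the law $D$, with $\varepsilon_d\to0$. Asymptotic notation refers to this sequence. By (2), $n\to\infty$ and $1/J=o(\varepsilon_d)$.

### 6.1 The pilot finds a nearly optimal design

Let $U_i=F(c_i-)+\xi_i\big(F(c_i)-F(c_i-)\big)$. These variables are i.i.d. uniform. Almost surely, they have the same order as the keys and satisfy $c_i=p(U_i)$.

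Let $u_j$ be the $U$-value of threshold $j$, with $u_0=0$ and $u_J=1$. Then $p_j=p(u_j)$. Put $\eta=n^{-1/24}$, and call the pilot **good** if
$$\frac{1-\eta}J\le u_j-u_{j-1}\le\frac{1+\eta}J\qquad\text{for all }j.$$
The gaps are distributed as $J$ independent Gamma$(k)$ variables divided by their sum. By Chernoff bounds, the pilot fails to be good with probability $O(J)e^{-\Omega(k\eta^2)}=o(1/n)=o(\varepsilon_d^2)$.

**From now on, we condition on an arbitrary good pilot.**

**Lemma 7.** Fix $a>0$ and $\kappa\in(0,1)$, and let $\delta=a\varepsilon_d$. The optimum of (8) satisfies
$$r\le(1+o(1))\Big(\frac{\delta^2}{\kappa^2}+\frac{dV(\delta)}{(1-\kappa)^2}\Big).$$

*Proof.* Take $g$ from Lemma 4, and apply (I) at $1-\delta$. We first move the cutoff to a contact point $z$.

- If $1-q^-\le\delta/\kappa$, put $z=q^-$.
- Otherwise put $z=q^+$. In this case $1-\delta-q^-\ge(1-\kappa)(q^+-q^-)$, and both $\varphi$ and $g$ are constant on $(q^-,q^+)$.

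Let $\lambda=(1-\kappa)/g$ on $[0,z)$, and $\lambda=0$ elsewhere. In both cases,
$$1-z\le\frac\delta\kappa,\qquad\int_0^z\lambda\varphi\le B,\qquad\int_0^z\frac1\lambda\le\frac{V(\delta)}{(1-\kappa)^2}.$$

The function $\lambda$ is nonincreasing. Let $q_t$ be the length of the interval $\{\lambda>t\}$. Either $q_t\in\{0,z\}$, or $\varphi$ is not constant on any neighbourhood of $q_t$. By (I), every $q_t$ is a contact point. Hence
$$\int_0^\infty C(q_t)\,dt=\int_0^z\lambda\varphi\le B .$$

Now round down to the pilot's grid. Let $\ell'\le J-1$ be the largest index with $u_{\ell'+1}\le z$. Put $\chi=\min\{N/n,1-\eta\}=1-o(1)$. Set $\lambda'_j=\chi\lambda(u_j)$ for $1\le j\le\ell'$, and $\lambda'_{\ell'+1}=0$.

The function $C$ is nondecreasing, and $\lambda(u_j)>t$ implies $u_j\le q_t$. Therefore
$$\sum_{j\le\ell'}(\lambda'_j-\lambda'_{j+1})C(u_j)\le\chi\int_0^\infty C(q_t)\,dt\le(1-\eta)B .$$
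Since $(j/J)p_j\le C(u_j)/(1-\eta)$ and $\lambda_1'\le N$, this design is feasible in (8).

It remains to bound its objective. Monotonicity of $\lambda$ gives
$$\frac1J\sum_{j\le\ell'}\frac1{\lambda'_j}\le\frac1{\chi(1-\eta)}\sum_{j\le\ell'}\int_{u_j}^{u_{j+1}}\frac1\lambda\le(1+o(1))\frac{V(\delta)}{(1-\kappa)^2}.$$
Maximality of $\ell'$ gives $1-\ell'/J\le(1-z)/(1-\eta)+2/J\le(1+o(1))\delta/\kappa$. ∎

Taking $a=2$ and $\kappa=1/2$, and using (2), we eventually have
$$r\le21\varepsilon_d^2. \tag{9}$$

### 6.2 The hard budget costs almost nothing

Put $\hat\delta=1-\ell/J$. Then $1/J\le\hat\delta\le\sqrt r\to0$, so $\ell\ge1$.

Replacing $\ell$ by $\ell-1$ while keeping $\lambda_1,\dots,\lambda_{\ell-1}$ preserves feasibility in (8). By optimality,
$$\frac d{J\lambda_\ell}\le\Big(\hat\delta+\frac1J\Big)^2-\hat\delta^2\le\frac{3\hat\delta}J .$$
The budget constraint gives $\lambda_\ell(1-\hat\delta)p_\ell\le B$. So eventually
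$$1/\lambda_\ell\le3\hat\delta,\qquad p_\ell\le15\,\varepsilon_dB. \tag{10}$$

For the analysis, imagine that offers continue for all $N$ agents. This defines i.i.d. triples $(W_i,x_i,Y_i)$, where $Y_i\in[0,p_\ell]$ is the payment, and $T$ is a stopping time for this sequence. We have
$$N\,\mathbb EY_i=\sum_{j\le\ell}(\lambda_j-\lambda_{j+1})C(u_j)\le(1+\eta)B. \tag{11}$$

Let $s=4\eta+\varepsilon_d^{1/4}=o(1)$. If $T<(1-s)N$, the first $\lfloor(1-s)N\rfloor$ payments total more than $B-p_\ell$. This exceeds their mean by at least $sB/2$, while their total variance is at most $p_\ell B$. Bernstein's inequality and (10) give
$$\Pr\big(T<(1-s)N\big)\le\exp\big(-\Omega(\varepsilon_d^{-1/2})\big)=o(\varepsilon_d^2). \tag{12}$$

### 6.3 Error decomposition and the upper bounds in Theorem 2

Define
$$\beta=1-u_\ell,\qquad v=\frac{\mathbb EW^2}N=\sum_{j\le\ell}\frac{u_j-u_{j-1}}{\lambda_j},\qquad w_i=\frac{W_i}{N\sqrt v},\qquad P'f=N\,\mathbb E[w^2f(x)] .$$
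Then $N\mathbb Ew^2=1$, so $P'$ is a probability law. Because the pilot is good,
$$\beta^2+dv\le(1+\eta)^2r. \tag{13}$$
Introduce the martingales
$$H_t=\sum_{i\le t}(w_i-\mathbb Ew),\qquad S_t(f)=\sum_{i\le t}\Big(w_i(f(x_i)-P'f)-\mathbb E\big[w(f(x)-P'f)\big]\Big).$$
We have $\mathbb E[W\mid U,x]=\mathbf 1\{U\le u_\ell\}$. Expanding the unclipped estimator gives
$$\hat Pf-Pf=\frac{N\sqrt v}TS_T(f)-\mathbb E\big[(f(x)-P'f)\mathbf 1\{U>u_\ell\}\big]+\Big(\beta-\frac{N\sqrt v}TH_T\Big)(\tilde Pf-P'f).$$
This also holds when nothing is bought, with $\tilde Pf=1/2$. Clipping only reduces the error. So outside the event in (12),
$$\|\hat P-P\|\le\frac{\sqrt v}{1-s}\Big(\|S_T\|+|H_T|\,\|\tilde P-P'\|\Big)+2\beta. \tag{14}$$

The norm of a martingale is a submartingale. By optional stopping, its second and fourth moments at time $T$ are at most those at time $N$.

We use the standard symmetrization and Gaussian comparison inequalities [LT, Lemmas 6.3 and 4.5]. For i.i.d. pairs $(a_i,x_i)$ with $a_i$ bounded, a bounded countable class $\mathcal G$, and independent random signs $\sigma_i$,
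$$\begin{aligned}\mathbb E\sup_{f\in\mathcal G}\Big|\sum_i\big(a_if(x_i)-\mathbb E[af(x)]\big)\Big|^2&\le4\,\mathbb E\sup_{f\in\mathcal G}\Big|\sum_i\sigma_ia_if(x_i)\Big|^2\\&\le2\pi\,\mathbb E\Big[\Big(\sum_ia_i^2\Big)\sup_{f\in\mathcal G}|Z_Qf|^2\Big].\end{aligned} \tag{15}$$
Here $Q$ puts mass proportional to $a_i^2$ on $x_i$.

For every finitely supported $Q$, we have $\mathbb E\sup_{f\in\mathcal A}|Z_Qf|^2\le2K(\mathcal A)+2$. Also $\mathbb EH_N^2\le1$. Applying (15) with $a_i=w_i$ gives $\mathbb E\|S_N\|^2=O(K(\mathcal A)+1)$.

In Theorem 2 we have $K(\mathcal A)=O(d)$. Combining (9), (12), (13) and (14),
$$\mathbb E\|\hat P-P\|^2=O(dv+\beta^2)+o(\varepsilon_d^2)=O(\varepsilon_d^2).$$
This proves (a) and (b). For (c), take $\mathcal A$ to be the class of error indicators, which has VC dimension $d$, and output a hypothesis of least estimated error. Its excess error is at most $2\|\hat P-P\|$. Theorem 2 follows. ∎

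### 6.4 The exact upper bound in Theorem 1

Now $d=1$, the class $\mathcal A$ is fixed, and (T) holds.

**Step 1: the bias and the individual weights are negligible.** Apply Lemma 7 with $\kappa=\sqrt a$, use Lemma 5, and let $a\to0$. By (13),
$$\beta^2+v\le(1+o(1))\varepsilon^2 .$$
Conversely, let $\lambda$ be the step function equal to $\lambda_j$ on $(u_{j-1},u_j]$. By (11) and $\int_0^q\varphi\le C(q)$, it satisfies $\int_0^{1-\beta}\lambda\varphi\le(1+\eta)B$. Hence, using Lemma 5 again,
$$v\ge\frac{V(\beta)}{1+\eta}\ge\frac{V(2\varepsilon)}{1+\eta}=(1-o(1))\varepsilon^2 .$$
Together with (10) and $\hat\delta\le\beta/(1-\eta)$, these inequalities give
$$v=(1+o(1))\varepsilon^2,\qquad\beta=o(\varepsilon),\qquad w_i\le3\hat\delta/\sqrt v=o(1). \tag{16}$$
In particular $N\mathbb Ew^4\to0$, and $H_N$ and each $S_N(f)$ have uniformly bounded fourth moments.

**Step 2: a uniform law of large numbers.** Let $\mathcal G$ consist of $\mathcal A$, the constant $1$, and all functions $(f-f')^2$ with $f,f'\in\mathcal A$. Apply (15) with $a_i=w_i^2$. For the squares, first apply the contraction principle [LT, Theorem 4.12] to the middle term of (15). Since $y\mapsto y^2$ is 2-Lipschitz on $[-1,1]$, this replaces $(f-f')^2$ by $f-f'$ at the cost of a constant factor. For both $t=N$ and $t=T$, we obtain
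$$\mathbb E\sup_{f\in\mathcal G}\Big|\sum_{i\le t}w_i^2f(x_i)-\frac tNP'f\Big|^2=O(N\mathbb Ew^4)\to0. \tag{17}$$
Since $T/N\to1$ in probability, $\|\tilde P-P'\|\to0$ in probability. This norm is at most $1$, and $\mathbb EH_T^4=O(1)$. By Cauchy–Schwarz,
$$\mathbb E\big[H_T^2\,\|\tilde P-P'\|^2\big]\to0. \tag{18}$$

**Step 3: $\limsup\mathbb E\|S_N\|^2\le K(\mathcal A)$.** By Carathéodory's theorem, the first and second $P'$-moments of finitely many functions are matched by some finitely supported law.

Fix $u>0$. Sudakov's inequality bounds the logarithm of the size of a $u$-separated subset of $\mathcal A$ in $L^2(Q)$ by $O\big(u^{-2}\,\mathbb E\sup_f|Z_Qf|^2\big)$. By moment matching, $\mathcal A$ therefore has a $u$-net $\mathcal A_u\subseteq\mathcal A$ in $L^2(P')$ whose size is bounded independently of $P'$. Let $f_u$ be a point of the net nearest to $f$.

The covariance matrix of $(S_N(f))_{f\in\mathcal A_u}$ is dominated, in the positive semidefinite order, by the matrix with entries
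$$N\,\mathbb E\big[w^2(f(x)-P'f)(f'(x)-P'f')\big]=\operatorname{Cov}_{P'}(f,f').$$
By moment matching, a centered Gaussian vector with this covariance has expected squared maximum norm at most $K(\mathcal A)$. By Jensen's inequality, the same holds for any smaller covariance.

Every subsequence has a further subsequence along which the size of the net is constant and the covariance matrices converge. Along it, Lindeberg's central limit theorem applies by (16), and the fourth moments give uniform integrability. Hence
$$\limsup\mathbb E\max_{f\in\mathcal A_u}S_N(f)^2\le K(\mathcal A). \tag{19}$$

For the remainder, write
$$S_N(f)-S_N(f_u)=\sum_{i\le N}\Big(w_i(f-f_u)(x_i)-\mathbb E\big[w(f-f_u)(x)\big]\Big)-H_N\,P'(f-f_u).$$
The supremum over $f$ of the last term has $L^2$ norm at most $u$.

Apply (15) to the sum. By (17), with probability tending to one, the random law $Q$ in (15) satisfies $Q(f-f_u)^2\le4u^2$ for every $f$. This event contributes at most $2\pi\rho(2u)$ to the right side of (15). Its complement contributes $o(1)$, because $\sum w_i^2$ is bounded in $L^2$ and $K(\mathcal A)<\infty$. With (19), we get
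$$\limsup(\mathbb E\|S_N\|^2)^{1/2}\le\sqrt{K(\mathcal A)}+\sqrt{2\pi\rho(2u)}+u .$$
Letting $u\to0$ completes Step 3.

Substitute Step 3, (16) and (18) into (14), and use (12). This gives
$$\mathbb E\|\hat P-P\|^2\le(K(\mathcal A)+o(1))\varepsilon^2 .$$
The sequence of laws $D$ and good pilots was arbitrary, and bad pilots contribute $o(\varepsilon^2)$. So the same bound holds for the risk. This completes the proofs of Theorems 1 and 3. ∎

## 7. Explicit rates and sharpness

The order of $\Gamma$ can be read from the quantiles of $F$, with no ironing.

**Proposition 8.** Let $q_j=1-2^{-j}$ and $\Sigma_k=\sum_{j=1}^k\sqrt{2^{-j}p(q_j)}$. Then
$$\Gamma(2^{-k})\le\Sigma_k\le20\,\Gamma(2^{-k-2}).$$

*Proof.* Cauchy–Schwarz gives $\int_{q_{j-1}}^{q_j}\sqrt\varphi\le\sqrt{2^{-j}p(q_j)}$. Summing proves the first inequality.

The function $q\mapsto C(q_j)(q-q_j)_+/(1-q_j)$ is a convex minorant of $C$. Evaluating it at $q_{j+1}$ gives, for $j\ge1$,
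$$p(q_j)\le4\int_0^{q_{j+1}}\varphi\le4\sum_{i=1}^{j+1}2^{-i}\varphi(q_i).$$
Take square roots termwise and exchange the sums:
$$\Sigma_k\le2\sum_{i=1}^{k+1}\sqrt{2^{-i}\varphi(q_i)}\sum_{j\ge i-1}2^{-j/2}\le10\sum_{i=1}^{k+1}2^{-i}\sqrt{\varphi(q_i)}\le20\,\Gamma(2^{-k-2}).\qquad∎$$

Comparing $\Sigma_\infty$ with
$$\int_0^1\sqrt{p(1-u)/u}\,du=2\int_0^\infty\sqrt{\Pr(c>t^2)}\,dt$$
shows that the price $\Gamma(0)^2$ of a sample is finite exactly when the last integral converges.

**Pareto costs.** Let $\Pr(c>t)=t^{-\alpha}$ for $t\ge1$, and let $n\ge B$. Theorem 2, (3) and Proposition 8 give the budget that is necessary and sufficient for a small error $\epsilon$ in VC dimension $d$. Constants depend only on $\alpha$.

| Tail exponent | Budget |
|---|---|
| $\alpha>1$ | $\Theta(d\,\epsilon^{-2})$ |
| $\alpha=1$ | $\Theta(d\,\epsilon^{-2}\log^2(1/\epsilon))$ |
| $\alpha<1$ | $\Theta(d\,\epsilon^{-1-1/\alpha})$ |

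These regimes parallel those of multilevel Monte Carlo [G].

**Condition (T) is sharp among Pareto laws.** It holds exactly when $\alpha\ge1$. Suppose $\alpha<1$, and let $\mathcal A_d$ be the class of all subsets of a set of $d\ge2$ points. Taking $Q$ uniform shows that $K(\mathcal A_d)=\Theta(d)$. For large $B$ and $n\ge B$, Theorem 2(b) gives
$$\frac{R^*(\mathcal A_d)}{K(\mathcal A_d)}=\Theta\Big(d^{-\frac{1-\alpha}{1+\alpha}}\,B^{-\frac{2\alpha}{1+\alpha}}\Big).$$
This ratio varies with $d$ by an unbounded factor. So no single effective sample size describes all classes.

**Bids are essential.** The take-it-or-leave-it mechanisms of [RS], like ours, use reported costs in the estimator. A survey that only posts prices can be polynomially more expensive.

**Proposition 9.** Let $F$ be continuous and $\delta\in(0,1)$. Suppose a survey adaptively offers each agent one price, and observes only her acceptance and, if she accepts, her binary record. If its expected spending is always at most $2p(1-\delta)/\delta^2$, then its worst-case mean squared error is at least $\delta^2/256$.

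*Proof.* Under $D_0$, let the record be a fair coin independent of the cost. Under $D_1$, change its mean to $3/4$ when $c>p(1-\delta)$. The population means differ by $\delta/4$.

Rejections, and offers of at most $p(1-\delta)$, contribute no divergence. Given that a higher offer is accepted, the record's mean under $D_1$ is within $\delta/4$ of $1/2$. Each such acceptance therefore contributes divergence at most $\delta^2/4$. The budget allows at most $2/\delta^2$ of them in expectation.

The total divergence is at most $1/2$, so by Pinsker's inequality the total variation distance is at most $1/2$. Under one of the two laws, the error is then at least $\delta/8$ with probability at least $1/4$. ∎

For Pareto costs with $\alpha>1$, posted prices alone thus need budget $\Omega(\epsilon^{-2-1/\alpha})$ to estimate a proportion. With bids, $\Theta(\epsilon^{-2})$ is necessary and sufficient.
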